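# An elementary proof of Glück's Perron–Frobenius theorems for eventually positive operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glück proved that a power bounded, uniformly asymptotically positive operator on a complex Banach lattice has cyclic peripheral spectrum. The known proofs use ultrapowers and biduals to construct a lattice isomorphism on a new Banach lattice. We give a short proof in the original space, based on the inequality $|1-\zeta^k|\le |k|\,|1-\zeta|$ and the resolvent identity. It needs only Abel boundedness. A single counting argument proves Glück's companion theorems, which place the spectral radius in the spectrum. Finally, we use the same scalar inequality to prove cyclicity for uniformly eventually positive operators with no growth condition.

## 1. Results and background

Let $E\neq\{0\}$ be a complex Banach lattice, $T$ a bounded operator on $E$, and $\mathbb T$ the unit circle. We normalise the spectral radius to be $r(T)=1$. (If $r(T)=0$, then $\sigma(T)=\{0\}$ and there is nothing to prove.) We do not assume that $T$ is real. For a vector $z$ and a bounded operator $S$, put
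$$
d_+(z)=\operatorname{dist}(z,E_+),\qquad \delta(S)=\sup\{d_+(Sv): v\in E_+,\ \|v\|\le1\}.
$$
The operator $T$ is

- *uniformly asymptotically positive* if $\delta(T^n)\to0$;
- *Abel bounded* if $\sup_{h>0}\|h(1+h-T)^{-1}\|<\infty$.

Power bounded operators are Abel bounded, by the Neumann series. The peripheral spectrum $\sigma(T)\cap\mathbb T$ is *cyclic* if, whenever it contains $\lambda$, it contains $\lambda^k$ for every $k\in\mathbb Z$.

The introduction of Glück's paper [G] states two main theorems, one on cyclicity and one on the spectral radius. We prove both in the general forms given in the body of that paper. The first result below contains [G, Theorem 7.1], which is the power bounded case.

**Theorem 1.** *If $T$ is uniformly asymptotically positive and Abel bounded, then its peripheral spectrum is cyclic.*

Call $(x,x')\in E_+\times E'_+$ a *positive pair* if $\|x\|,\|x'\|\le1$. For such a pair write
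$$
d_n=\operatorname{dist}\big(\langle x',T^nx\rangle,[0,\infty)\big).
$$

**Theorem 2.** *Suppose there are functions $g_1,g_2,\ldots:\mathbb N\to[0,\infty)$ such that every positive pair satisfies, for some $j$ depending on the pair,*
$$
\#\{n: d_n>1/m\}\le g_j(m)\qquad\text{for all } m\in\mathbb N .
$$
*Then $1\in\sigma(T)$.*

Each of Glück's criteria for $r(T)\in\sigma(T)$ is a special case.

- **[G, Corollary 5.4].** $T$ is weakly eventually positive: for each pair, $d_n=0$ for all large $n$. Take $g_j\equiv j$.
- **[G, Theorem 4.1].** $T$ is uniformly asymptotically positive. Since $d_n\le\delta(T^n)$, take the single function $m\mapsto\#\{n:\delta(T^n)>1/m\}$.
- **[G, Theorem 5.2].** For each pair, $\sum_n\varphi(d_n)<\infty$ for some $\varphi$ in a fixed countable set $\Phi$ of increasing functions $[0,\infty)\to[0,\infty)$ that are strictly positive on $(0,\infty)$. Take the functions $m\mapsto j/\varphi(1/m)$, with $j\in\mathbb N$ and $\varphi\in\Phi$.
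- **[G, Theorem 5.7 and Corollary 5.8].** For each pair, $(d_n)$ is a null sequence whose decreasing rearrangement is dominated by a multiple of some $f$ in a fixed countable set $F\subseteq(c_0)_+$. Take the functions $m\mapsto\#\{n:jf_n>1/m\}$, with $j\in\mathbb N$ and $f\in F$.

Our method also removes the boundedness assumption from the cyclicity theorem as stated in the introduction of [G]. This supplement is not used for Theorems 1 and 2.

**Theorem 3.** *If $T^n\ge0$ for all sufficiently large $n$, then the peripheral spectrum of $T$ is cyclic.*

### Previous proofs

For positive Abel bounded operators, cyclicity is due to Lotz [L] and Krieger [K]. Glück's proof of [G, Theorem 7.1] takes two successive ultrapowers and then a bidual. It makes the fixed space of an auxiliary operator into a Banach lattice, shows that $T$ induces a lattice isomorphism there, and applies the cyclicity theorem for lattice homomorphisms. Glück leaves the Abel bounded case open.

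The simplest other proof I know is Bihlmaier's [B, Theorem 3.2 and the closing remark]. It uses an ultrapower, a bidual, an idempotent in a compact right topological semigroup, and the lattice structure on the range of a positive projection. It also ends with a lattice isomorphism. The same remark briefly sketches an extension to Abel bounded operators. Arora [A] adapts Glück's construction to $C_0$-semigroups.

Dobrick [D] recently proved cyclicity for all positive operators. The proof uses Vesentini's subharmonicity theorem, torsion operators, a bidual and two ultrapowers. Theorem 3 does not follow just by applying this result to the powers of $T$: a proper arc of $\mathbb T$ is not cyclic, although all its high powers are.

For the spectral radius, Glück treats the uniform and weak hypotheses separately. The weak case uses an infinite rearrangement inequality and a lemma on governing sequences from [G2]. Herzog and Kunstmann [HK1, HK2] prove related results for elements of Banach algebras whose powers are asymptotically close to a cone.

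### What is new

The proof of Theorem 1 is a direct estimate in $E$. It uses no ultrapower, duality, semigroup compactification, renorming, or spectral theory of lattice homomorphisms. It covers the Abel bounded case with no extra step.

The proof of Theorem 2 keeps Glück's use of the Neumann series and uniform boundedness. One count replaces the rearrangement and governing-sequence arguments, and the uniform case needs no separate proof.

Theorem 3 is, to my knowledge, new for operators that are not positive. For positive operators, Section 5 is a short new proof of Dobrick's theorem.

No result of the papers above is used. Apart from basic functional analysis, we need only Kakutani's theorem [S, Section II.7]: *for $0\ne u\in E_+$, the ideal $\{z: |z|\le Cu\text{ for some }C\}$ is isomorphic, as a complex vector lattice, to $C(\Omega)$ for a compact space $\Omega$, with $u$ corresponding to the constant $1$.*

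## 2. Preliminaries

For $h>0$ and $\mu\in\mathbb T$, define the Abel means
$$
A_h(\mu)=h(1+h-\bar\mu T)^{-1}=\sum_{n\ge0}w_n\bar\mu^{\,n}T^n,\qquad w_n=\frac{h}{(1+h)^{n+1}},
$$
and write $A_h=A_h(1)$. The weights satisfy $0\le w_n\le h$ and $\sum_n w_n=1$. By continuity of the resolvent,
$$
\mu\notin\sigma(T)\ \Longrightarrow\ \|A_h(\mu)\|=O(h)\quad\text{as }h\downarrow0. \tag{1}
$$
A point of $\sigma(T)\cap\mathbb T$ lies on the boundary of the spectrum, so it is an approximate eigenvalue. Since $A_h(\mu)-I=(1+h-\bar\mu T)^{-1}(\bar\mu T-I)$, we have for every $h>0$
$$
\mu\in\sigma(T)\ \Longrightarrow\ \inf_{\|x\|=1}\|A_h(\mu)x-x\|=0,\quad\text{and hence}\quad\|A_h(\mu)\|\ge1. \tag{2}
$$

The following lemma links $\lambda$ to $\lambda^k$.

**Lemma.** *Let $k\in\mathbb Z$ and $c=1/(k^2+1)$. For every $x\in E$ there is $y\in E$ with $|y|=|x|$ and*
$$
\operatorname{Re}(\zeta x)\le(1-c)|x|+c\operatorname{Re}(\zeta^ky)\qquad\text{for all }\zeta\in\mathbb T. \tag{3}
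$$

*Proof.* For $\xi\in\mathbb T$ we have $|1-\xi^k|\le|k|\,|1-\xi|$. Squaring gives $c(1-\operatorname{Re}\xi^k)\le1-\operatorname{Re}\xi$, that is,
$$
\operatorname{Re}\xi\le1-c+c\operatorname{Re}\xi^k .
$$
We may assume $x\ne0$. Identify the ideal generated by $|x|$ with $C(\Omega)$, so that $x$ is a function of modulus $1$. Let $y=x^k$ and apply the scalar inequality pointwise with $\xi=\zeta x$. ∎

Both ingredients are classical. The scalar inequality is familiar from the theory of characteristic functions, and the vector $y$ is standard in Perron–Frobenius theory [S, Section V.4].

To see the idea of the next proof, suppose that $T$ is a positive contraction. Apply $w_nT^n$ to (3) with $\zeta=\omega\bar\lambda^n$, sum over $n$, and take the supremum over $\omega\in\mathbb T$. Taking norms gives
$$
\|A_h(\lambda)\|\le1-c+c\,\|A_h(\lambda^k)\|,
$$
and cyclicity follows from (1) and (2). In general we must keep track of the failure of positivity, and the resolvent identity takes the place of contractivity.

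## 3. Proof of Theorem 1

Put $p(z)=\|(\operatorname{Re}z)^+\|$. This function is sublinear and bounded by the norm. Every bounded operator $S$ satisfies
$$
p(Sz)\le\|S\|\,p(z)+3\,\delta(S)\|z\|. \tag{4}
$$
Indeed, write $z=a^+-a^-+ib^+-ib^-$ with $a=\operatorname{Re}z$ and $b=\operatorname{Im}z$. The first term contributes at most $\|S\|p(z)$. Each other term is $\gamma v$ with $\gamma\in\{-1,i,-i\}$, $v\ge0$ and $\|v\|\le\|z\|$. Since $p$ vanishes on $\gamma E_+$, we have $p(\gamma Sv)\le d_+(Sv)\le\delta(S)\|z\|$.

The function $\delta$ is also sublinear and bounded by the norm. As $\delta(T^n)\to0$,
$$
\delta(A_h)\le\varepsilon_h:=\sum_nw_n\delta(T^n)\longrightarrow0\qquad(h\downarrow0).
$$

Now suppose that $\lambda\in\sigma(T)\cap\mathbb T$ and $\lambda^k\notin\sigma(T)$. For each $h>0$, use (2) to choose a unit vector $x$ with $\|A_h(\lambda)x-x\|\le h$. Let $u=|x|$, and take $c$ and $y$ from the Lemma. The vectors $x,u,y$ depend on $h$ and have norm $1$. All limits below are as $h\downarrow0$.

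**Step 1: average (3).** For $\omega\in\mathbb T$ put
$$
z_n=\omega\bar\lambda^nx-(1-c)u-c\,\omega^k\bar\lambda^{kn}y .
$$
Then $p(z_n)=0$ by (3), and $\|z_n\|\le2$. So (4) gives $p(T^nz_n)\le6\delta(T^n)$. Summing with the weights $w_n$ yields
$$
p\big(\omega A_h(\lambda)x-(1-c)A_hu-c\,\omega^kA_h(\lambda^k)y\big)\le6\varepsilon_h .
$$
By the choice of $x$ and by (1),
$$
p\big(\omega x-(1-c)A_hu\big)\le6\varepsilon_h+h+\|A_h(\lambda^k)\|\longrightarrow0. \tag{5}
$$

**Step 2: pass to the modulus.** Fix $N\geq 3$ with $\cos(\pi/N)>1-c$, and put
$$
\theta=\frac{1-c}{\cos(\pi/N)}\in[0,1),\qquad v=(I-\theta A_h)u .
$$
We have $\cos(\pi/N)\,u\le\bigvee_{\omega^N=1}\operatorname{Re}(\omega x)$, as one sees pointwise in $C(\Omega)$. Hence
$$
\cos(\pi/N)\,(\operatorname{Re}v)^+\le\sum_{\omega^N=1}\Big(\operatorname{Re}\big(\omega x-(1-c)A_hu\big)\Big)^+,
$$
and (5) gives $p(v)\to0$.

**Step 3: invert.** With $h'=(1-\theta)h$ we have $I-\theta A_h=(1+h'-T)(1+h-T)^{-1}$. This operator has the inverse
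$$
S_h=(1+h-T)(1+h'-T)^{-1}=I+\frac{\theta}{1-\theta}A_{h'} .
$$
Thus $\delta(S_h)\le\frac{\theta}{1-\theta}\varepsilon_{h'}\to0$. By Abel boundedness, $\|S_h\|$ and $\|v\|$ stay bounded. So (4) gives
$$
1=p(u)=p(S_hv)\le\|S_h\|\,p(v)+3\,\delta(S_h)\|v\|\longrightarrow0,
$$
a contradiction. ∎

## 4. Proof of Theorem 2

Suppose that $1\notin\sigma(T)$, and choose $\lambda\in\sigma(T)\cap\mathbb T$. By (1) there is $C$ with $\|A_h\|\le Ch$ for $0<h\le1$. Put
$$
h_m=\frac1{m\,\big(1+g_1(m)+\dots+g_m(m)\big)} .
$$
Fix a positive pair and its index $j$. Only finitely many $d_n$ exceed $1$, so $D=\sup_nd_n$ is finite.

Every $a\in\mathbb C$ satisfies $|a|\le\operatorname{Re}a+2\operatorname{dist}(a,[0,\infty))$, because $|a|-\operatorname{Re}a$ is $2$-Lipschitz and vanishes on $[0,\infty)$. Apply this to $a=\langle x',T^nx\rangle$. For $m\ge j$ and $h=h_m$ we obtain
$$
\begin{aligned}
|\langle x',A_h(\lambda)x\rangle|
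&\le\operatorname{Re}\langle x',A_hx\rangle+2\sum_nw_nd_n\\
&\le Ch+2\Big(\frac1m+hD\,g_j(m)\Big)\le\frac{C+2+2D}{m}.
\end{aligned}
$$
In the second line we split the sum according to whether $d_n\le1/m$, and used $w_n\le h$.

The positive cones span $E$ and $E'$. Hence the sequence $\langle x',mA_{h_m}(\lambda)x\rangle$ is bounded for all $x\in E$ and $x'\in E'$. By the uniform boundedness principle, $\sup_m m\|A_{h_m}(\lambda)\|<\infty$. This contradicts (2). ∎

## 5. Proof of Theorem 3

For $\mu\in\mathbb T$ put $B_\mu=\tfrac12\bar\mu T(I+\bar\mu T)$. By the spectral mapping theorem, $r(B_\mu)\le1$, with equality exactly when $\mu\in\sigma(T)$.

Let $\lambda\in\sigma(T)\cap\mathbb T$ and $k\in\mathbb Z$. Take $m\ge2$ so large that $T^n\ge0$ for all $n\ge m$, and set
$$
L=B_\lambda^m,\qquad P=B_1^m,\qquad Q=B_{\lambda^k}^m .
$$
We have $B_\mu^m=\sum_{n=m}^{2m}\beta_n\bar\mu^nT^n$ with coefficients $\beta_n\ge0$ independent of $\mu$. Hence $P\ge0$ and $|Qz|\le P|z|$ for all $z$.

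Given $x\in E$, take $c$ and $y$ from the Lemma. Apply $\beta_nT^n$ to (3) with $\zeta=\omega\bar\lambda^n$ and sum over $n$. Since $|z|=\sup_{\omega\in\mathbb T}\operatorname{Re}(\omega z)$, this gives
$$
|Lx|\le(1-c)P|x|+c\,|Qy| .
$$
As $|y|=|x|$, every equivalent lattice norm $\|\cdot\|_*$ on $E$ satisfies
$$
1=r(L)\le\|L\|_*\le(1-c)\|P\|_*+c\,\|Q\|_* . \tag{6}
$$

We choose this norm by Peetre's $K$-method of interpolation [BL, Chapter 3], and check the required properties directly. Fix $\rho>1$. Since $r(P)\le1$, the formula
$$
\|z\|_0=\sup_{n\ge0}\rho^{-n}\big\|P^n|z|\big\|
$$
defines an equivalent lattice norm, with $\|z\|\le\|z\|_0$ and $\|P\|_0,\|Q\|_0\le\rho$. Put $t=1/m$ and
$$
K(s,z)=\inf_{z=a+b}\big(\|a\|_0+s\|b\|\big),\qquad\|z\|_*=\sup_{s>0}s^{-t}K(s,z).
$$

- *This is an equivalent norm.* We have $\min(1,s)\|z\|\le K(s,z)\le\min(1,s)\|z\|_0$, so $\|z\|\le\|z\|_*\le\|z\|_0$.
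- *It is a lattice norm.* If $|z'|\le|a+b|$, then $z'=a'+b'$ with $|a'|\le|a|$ and $|b'|\le|b|$. To see this, represent $|a|+|b|$ as the constant $1$ in $C(\Omega)$ and take the pointwise products $a'=z'|a|$ and $b'=z'|b|$.
- *For $S\in\{P,Q\}$ we have $\|S\|_*\le\rho^{1-t}\|S\|^t$.* This is trivial if $S=0$. Otherwise it follows from $K(s,Sz)\le\rho\,K(s\|S\|/\rho,z)$.

Insert these bounds into (6) and let $\rho\downarrow1$:
$$
1\le(1-c)\,\|B_1^m\|^{1/m}+c\,\|B_{\lambda^k}^m\|^{1/m}.
$$
As $m\to\infty$, Gelfand's formula gives $1\le1-c+c\,r(B_{\lambda^k})$. Thus $r(B_{\lambda^k})=1$, so $\lambda^k\in\sigma(T)$. ∎

I do not know whether Abel boundedness can also be dropped from Theorem 1.
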